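# Sharp convergence rates of all orders for the porous medium equation via m-projections to q-exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast solutions of the porous medium equation $\partial_tu=\Delta u^m$, $m>1$, approach generalized exponential families in the Bregman divergence. For the $q$-Gaussian family the known bound is $O(1/t)$. We show that the optimal rate in dimension $n\ge2$ is $t^{-1-4\beta}$, where $\beta=1/(n(m-1)+2)$. More generally, the family generated by polynomials of degree $N$ attracts solutions at the optimal rate $t^{-1-2N\beta}$. We find the necessary and sufficient tail condition for this rate and for each slower power, and we compute the limiting constant from the initial datum. No smallness, regularity or compact support is assumed. Finally, we determine the exponents that occur for the $q$-Gaussian family when the tail is negligible.

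## 1 Introduction

The densities that maximize a generalized entropy under moment constraints form a generalized exponential family, and the entropy deficit relative to the maximizer is a Bregman divergence [3]. This structure is well suited to the *porous medium equation* (PME)

$$\partial_tu=\Delta u^m\quad\text{in }\mathbf R^n\times(0,\infty),\qquad u(\cdot,0)=u_0,\qquad m>1.$$

For $q=2-m$, the $q$-Gaussian densities form an invariant manifold $\mathcal M$ of the PME [2,4]. The *m-projection* $\hat u$ of a solution $u$ is the member of $\mathcal M$ with the same mean and covariance. Ohara [1, Sect. 9.3] and Ohara and Wada [2] showed for $1<m<2$ that

$$\mathcal D[u\|\hat u]\le \frac{C_0}{1+t}.\tag{1}$$

This bound is inherited from the entropy decay toward the Barenblatt solution [5–7]. Carrillo and Toscani [8] improved that decay for intermediate times by matching the variance, with the same exponent at infinity. Auricchio and Toscani [9] recently obtained a leading-order rate in a weaker distance for data of finite mass. For $m<1$, faster rates follow from matching moments or from spectral analysis [10–12].

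For $m>1$, the higher-order results known to us rely on a regular free boundary. Angenent [13] gave a full expansion in one dimension. Seis computed the linearized spectrum [14] and constructed invariant manifolds of every order in all dimensions [15]. His estimates hold in strong norms, but for compactly supported data whose pressure is Lipschitz-close to the Barenblatt pressure. His explicit corrections have errors $t^{-\lambda\beta}$ with $\lambda<3$.

Our aim is to obtain exact rates of all orders for general data. We embed $\mathcal M=\mathcal M_2$ in a sequence of families $\mathcal M_N$ generated by polynomials of degree $N$, in the spirit of maximum-entropy moment closures [16]. Let $\mathcal D_N(t)$ be the divergence from the solution to its m-projection on $\mathcal M_N$. For $2<k\le 2N+2$ we prove

$$\mathcal D_N(t)=O(t^{-1-(k-2)\beta})\iff \int_{|x|>z}u_0\,dx=O(z^{-k}).$$

If the moment of order $2N+2$ is finite, then $t^{1+2N\beta}\mathcal D_N(t)$ converges to an explicit constant. This constant is the squared norm of a nonlinear cumulant of $u_0$, as in the entropic Edgeworth expansion for sums of random variables [17].

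Section 2 introduces the families and the m-projections. Section 3 splits the divergence into a finite-dimensional part and a tail part, and section 4 describes the evolution of both. Sections 5 to 7 apply these results to obtain two-sided bounds, exact asymptotics, and the list of possible exponents for $\mathcal M$. Appendix A states the known facts F1)–F5) that we use. Appendices B and C contain two longer proofs.

## 2 Generalized exponential families and m-projections

### 2.1 Self-similar variables and the divergence

Let $u_0$ be a probability density with mean zero and $M_2:=\int|x|^2u_0<\infty$. Put

$$\alpha:=\frac1{m-1},\quad \beta:=\frac1{n(m-1)+2},\quad R:=(t/\beta)^\beta,\quad \tau:=\ln R,\quad Q(z):=\int_{|x|>z}u_0 .$$

The rescaled density $p(y,\tau):=R^nu(Ry,t)$ solves the nonlinear Fokker–Planck equation

$$\partial_\tau p=\nabla\cdot(\nabla p^m+yp).\tag{2}$$

The scaling $u\mapsto l^nu(lx,l^{1/\beta}t)$ only shifts $\tau$ and leaves our theorems invariant. We therefore take $M_2=1$, except in the statements of the theorems. Positive constants $c,C$ depend only on $n$, $m$ and fixed auxiliary choices such as $N,j,\Lambda,\delta$. In sections 6 and 7 the symbols $O$ and $o$ may also depend on $u_0$.

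Define

$$G(s):=\Big(\frac{m-1}{m}s_+\Big)^{\alpha+1},\qquad\text{so that}\qquad G'(s)=\Big(\frac{m-1}{m}s_+\Big)^{\alpha}=\exp_q(s/m-\alpha).$$

The Barenblatt profile is $B:=G'(\Pi_0)$, where $\Pi_0:=(\rho^2-|y|^2)/2$ and $\rho$ is fixed by $\int B=1$. We write $\Omega:=\{|y|<\rho\}$.

A polynomial of degree three or more can be positive far from the origin, so we truncate the higher terms. Fix a smooth radial function $0\le\chi\le1$ that equals one for $|y|\le2\rho$ and zero for $|y|\ge3\rho$. For a polynomial $\phi$, let $\tilde\phi$ be obtained by multiplying its terms of degree at least three by $\chi$. Let $[\phi]_r$ be its homogeneous part of degree $r$, and $|\phi|$ the norm of its coefficient vector. Let $\mathcal P_N$ be the space of polynomials of degree at most $N$.

The family $\mathcal M_N$ consists of the probability densities

$$\hat p=G'(\Pi),\qquad \Pi=\Pi_0+\tilde W,\qquad W\in\mathcal P_N .$$

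Thus $\mathcal M_2=\mathcal M$. We only use $W$ so small that

$$\nabla^2\Pi\le-\tfrac12,\qquad \Pi\le-\tfrac14|y|^2\ \text{ if }|y|\ge2\rho,\qquad -y\cdot\nabla\Pi\ge\tfrac12\rho^2\ \text{ if }|\Pi|\le\tfrac18\rho^2.\tag{3}$$

For a probability density $p$ define

$$P:=\frac{m}{m-1}p^{m-1},\qquad w:=P-\Pi,\qquad \xi:=\frac{2m}{2m-1}\nabla p^{m-1/2}-\sqrt p\,\nabla\Pi ,$$

$$d:=\frac{p^m}{m-1}-\Pi p+G(\Pi)=\int_{\hat p}^{p}\Big(\frac{m s^{m-1}}{m-1}-\Pi\Big)ds\ \ge\ (-\Pi)_+\,p .$$

Note that $\xi=\sqrt p\,\nabla w$ where $p>0$. The *divergence* and its *production* are $H:=\int d\,dy$ and $J:=\int|\xi|^2dy$. By (3) and F4), $H\le J$. Direct calculation gives

$$p^m-\hat p^m=(m-1)\{\Pi(p-\hat p)+d\}=pw-d.\tag{4}$$

**Lemma 1.** *With $\sigma:=P+|\Pi|$ we have*

$$pw^2\le C\sigma d,\qquad (p-\hat p)^2\le C\sigma^{\alpha-1}d,\tag{5}$$

$$\|p-\hat p\|_{1}\le C\sqrt H,\qquad \int_{|y|>2\rho}|y|^2p\le4H.\tag{6}$$

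*Proof.* Where $\Pi\le0$, we have $w=\sigma$, $p\le C\sigma^\alpha$ and $d\ge p\sigma/m$. This gives (5) there. Where $\Pi>0$, the ratios $d/(\sigma^{\alpha-1}w^2)$ and $|p-\hat p|/(\sigma^{\alpha-1}|w|)$ depend only on $P/\Pi$. Both extend to positive continuous functions on $[0,\infty]$, so (5) holds there too.

Next, $\|p-\hat p\|_1=2\int(\hat p-p)_+$, and $\Pi\le\sigma\le2\Pi$ where $p<\hat p$. By (3), $\int_{\Pi>0}\Pi^{\alpha-1}\le C$. The first bound in (6) follows from (5) and the Cauchy–Schwarz inequality. The second follows from (3). ∎

### 2.2 Orthogonal polynomials

The Riemannian metric of these families at $B$ comes from the inner product $\langle\phi,\psi\rangle:=\int_\Omega\phi\psi\,\nu$, where $\nu:=G''(\Pi_0)$. The linearization of (2) is governed by

$$L\phi:=-\nu^{-1}\nabla\cdot(B\nabla\phi)=-(m-1)\Pi_0\Delta\phi+y\cdot\nabla\phi .$$

The operator $L$ is symmetric on polynomials and preserves each $\mathcal P_N$. Hence $L^2(\nu)$ has an orthonormal basis of polynomials $\phi_j$ with $L\phi_j=\lambda_j\phi_j$, such that those of degree at most $N$ span $\mathcal P_N$.

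Let $\mathcal H_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$. Applying $L$ to a leading term $|y|^{2i}Y$ with $Y\in\mathcal H_\ell$ gives the eigenvalues found in [14]:

$$\lambda(\ell,i)=\ell+2i+(m-1)\,i\,(2i+2\ell+n-2),\qquad \ell,i\ge0,\tag{7}$$

where $\ell\le1$ if $n=1$. In particular $\lambda_j\ge\deg\phi_j$, with equality exactly when $\phi_j$ is homogeneous and harmonic. We measure the mismatch of moments by

$$a_j:=\int\tilde\phi_j\,(p-\hat p),\qquad |a|_\Lambda^2:=\sum_{\lambda_j\le\Lambda}a_j^2 .$$

By (6), $|a_j|\le C\sqrt H$ when $H\le1$.

### 2.3 The m-projections

Let $H_0$ be the divergence of $p(\tau)$ for $W=0$. By F2), $\int p^m\le\int B^m$. By F1) it follows that $\int|y|^2p\le R^{-2}+n\int B^m=R^{-2}+\int|y|^2B$. Therefore

$$H_0=\frac1{m-1}\int(p^m-B^m)+\frac12\int|y|^2(p-B)\le\frac1{2R^2}.\tag{8}$$

Together with (6) and the Hölder bound in F2), this shows that $\|p-B\|_\infty\to0$ uniformly in $u_0$.

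For a polynomial $\phi$, the function $W\mapsto\int\tilde\phi\,G'(\Pi_0+\tilde W)$ is smooth near $0\in\mathcal P_N$. Away from $\partial\Omega$ the integrand is smooth, and near $\partial\Omega$ one uses $\Pi$ as the radial coordinate. The Taylor series at zero is

$$\sum_{s\ge0}\frac1{s!}\int\phi\,W^s\,G^{(s+1)}(\Pi_0),\tag{9}$$

with the derivatives of $G$ taken as distributions. Its linear term is $\langle\phi,W\rangle$.

When $H_0$ is small, (6) and the inverse function theorem therefore give a unique small $W_N\in\mathcal P_N$ such that $\hat p_N:=G'(\Pi_0+\tilde W_N)$ satisfies

$$\int\tilde\phi\,(p-\hat p_N)=0\qquad\text{for all }\phi\in\mathcal P_N.\tag{10}$$

Condition (10) says that $W_N$ minimizes the convex function $W\mapsto H$. So $\hat p_N$ is the *m-projection* of $p$ to $\mathcal M_N$. We write $H_N$ and $a_j^{(N)}$ for the corresponding quantities, and omit $N$ when it is fixed. Then $a_j=0$ for $\deg\phi_j\le N$, and

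$$|W_N|+\sqrt{H_N}\le C\sqrt{H_0}\le Ce^{-\tau}.\tag{11}$$

The moments of $\hat p_N$ and $\hat p_{r-1}$ differ by $a_j^{(r-1)}$. Hence, for $1\le r\le N$,

$$W_N-W_{r-1}=\sum_{\deg\phi_j\le N}a_j^{(r-1)}\phi_j+O\big(e^{-\tau}\sqrt{H_{r-1}}\big),\qquad |[W_N]_r|\le C\sqrt{H_{r-1}}.\tag{12}$$

Set $\hat u_N(x,t):=R^{-n}\hat p_N(x/R,\tau)$. On its convex support, $\hat u_N$ is the $q$-exponential of a polynomial of degree at most $N$. With the entropy $\mathcal I[u]=\int(u-u^m)/(m(m-1))$, equation (10) gives, for $N\ge2$,

$$\mathcal D_N(t):=\mathcal I[\hat u_N]-\mathcal I[u]=\frac{\beta R^2}{mt}\,H_N .\tag{13}$$

**Remark 1.** The quantity $\mathcal D_2$ does not involve $\chi$. It is the divergence in (1) as defined in [2, Sect. 3.1]. The formula printed in [1] corresponds to replacing $\Pi$ by $\Pi_+$ in $d$. This can only decrease $d$, so our upper bounds cover that version as well.

## 3 Decomposition of the divergence

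Formally, $H$ is close to the quadratic form $\frac12\sum a_j^2$. This approximation fails outside $\Omega$, where $H$ is linear in the mass. It also fails near $\partial\Omega$, where $p$ and $\hat p$ are not comparable. We keep the outer contribution as a separate term and show that the boundary contribution is small compared with $J$.

For $\delta>0$ fix a smooth function $0\le\vartheta_\delta(s)\le s_+$ that vanishes for $s\le\delta/2$ and equals $s$ for $s\ge\delta$. Define

$$T_\delta:=\int\vartheta_\delta(-\Pi_0)\,p .$$

**Proposition 1.** *Let $N\ge0$ and $\Lambda\ge1$. For every sufficiently small $\delta>0$ there is $\eta>0$ such that*

$$\Big|H-\tfrac12|a|_\Lambda^2-T_\delta\Big|\le \frac J\Lambda\tag{14}$$

*for all probability densities $p$ and all $\hat p\in\mathcal M_N$ with $\nabla p^{m-1/2}\in L^2$ and $H+|W|+\|p-B\|_\infty\le\eta$.*

The proof is in appendix B. It follows the compactness scheme of Bianchi and Egnell [18]. For that scheme with compactly supported extremals of Gagliardo–Nirenberg inequalities, see Gao and Guo [19] and the references there. The present problem requires an arbitrarily large $\Lambda$, and this is possible because $T_\delta$ has been separated.

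## 4 Evolution of the m-projections

### 4.1 The divergence and the moments

Put $S(W):=(m-1)W\Delta W+|\nabla W|^2$. Let $f$ be the norm of the part of $S(W_N)$ of degree greater than $N$. It measures the failure of $\mathcal M_N$ to be invariant, and it vanishes for $N\le2$. Terms of $W$ of degrees $r$ and $s$ produce a term of degree $r+s-2$ in $S(W)$. Hence (12) gives

$$f\le C\sum_{\substack{3\le r,s\le N\\ r+s\ge N+3}}\sqrt{H_{r-1}H_{s-1}}.\tag{15}$$

A prime on a function of time denotes $d/d\tau$.

**Proposition 2.** *Along a solution of (2) with $H_0$ small, for almost every $\tau$,*

$$|H'+J|\le C(|W|H+f\sqrt H),\qquad |a_j'+\lambda_ja_j|\le C(|W|\sqrt H+H+f).$$

*Proof.* By F1), the moments $\int\tilde\phi\,p$ are $C^1$ in $\tau$, and hence so are $W$ and $a_j$. Write (2) as $\partial_\tau p=\nabla\cdot(\sqrt p\,\xi+p\nabla\tilde W)$. For a polynomial $\phi$ put

$$\Gamma(\phi):=-\int\sqrt p\,\xi\cdot\nabla\tilde\phi=\int\big(p^m\Delta\tilde\phi+p\nabla\Pi\cdot\nabla\tilde\phi\big),$$

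$$\phi^*:=-L\phi+(m-1)W\Delta\phi+\nabla W\cdot\nabla\phi .$$

The last integral vanishes when $p$ is replaced by $\hat p$, because $\nabla\hat p^m=\hat p\nabla\Pi$. Subtracting and using (4), we get

$$\begin{aligned}\Gamma(\phi)&=\int(p-\hat p)\{(m-1)\Pi\Delta\tilde\phi+\nabla\Pi\cdot\nabla\tilde\phi\}+(m-1)\int d\,\Delta\tilde\phi\\&=\int\widetilde{\phi^*}\,(p-\hat p)+O(|\phi|H).\end{aligned}\tag{16}$$

For the second line, note that the expression in braces equals $\phi^*$ on $|y|\le2\rho$. Outside this ball it is $O(|\phi||y|^2)$, and (6) applies.

When we differentiate $H$, the variation of $\Pi$ contributes $-\int\widetilde{W'}(p-\hat p)$, which is zero by (10). By F1) and F3),

$$H'=-\int\xi\cdot(\xi+\sqrt p\,\nabla\tilde W)=-J+\Gamma(W).$$

Since $W^*=-LW+S(W)$, the first claim follows from (16) and (10).

Next let $\hat\nu:=G''(\Pi)$. Then $\nabla\cdot(\hat p\nabla W)=\hat\nu W^*$ and $\partial_\tau\hat p=\hat\nu W'$. Therefore

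$$a_j'=\Gamma(\phi_j)-\int(p-\hat p)\nabla\tilde W\cdot\nabla\tilde\phi_j+\int\phi_j(W^*-W')\hat\nu .$$

By (16) and (6) this becomes

$$a_j'+\lambda_ja_j=\int\phi_j(W^*-W')\hat\nu+O(|W|\sqrt H+H).$$

For $\deg\phi_j\le N$ the left side is zero. The Gram matrix of these $\phi_j$ in $L^2(\hat\nu)$ is close to the identity, and $W^*-W'$ lies within distance $f$ of $\mathcal P_N$. Hence $|W^*-W'|\le C(|W|\sqrt H+H+f)$. This proves the second claim for every $j$. ∎

### 4.2 The tail

Mass that lies beyond the Barenblatt front at time $t$ has hardly moved up to that time. Appendix C proves this in the following form.

**Proposition 3.** *There is $\gamma'=\gamma'(n,m)>0$ with the following property. If $\psi\in C^2(\mathbf R^n)$ has bounded Hessian and is harmonic near $\bar\Omega$, then for $R\ge C_\psi$*

$$\Big|\int\psi\,p(\tau)\,dy-\int\psi(x/R)\,u_0\,dx\Big|\le C_\psi\,Q(\rho R)^{1+\gamma'}.$$

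Taking $\psi=\vartheta_\delta(-\Pi_0)$, we obtain

$$T_\delta\le C\Theta,\qquad \Theta(\tau):=R^{-2}\int_{|x|>\rho R}|x|^2u_0 .$$

We now combine this bound with (11), $H\le J$, and Propositions 1 and 2.

**Corollary 1.** *For $N\ge0$ and $\Lambda\ge1$ there is $\tau_0$, independent of $u_0$, such that for almost every $\tau\ge\tau_0$*

$$H'\le-\tfrac12J+Cf^2,\tag{17}$$

$$H'\le-\tfrac\Lambda2\big(H-\tfrac12|a|_\Lambda^2\big)+C(\Theta+f^2),\tag{18}$$

$$|a_j'+\lambda_ja_j|\le C(e^{-\tau}\sqrt H+f).\tag{19}$$

*The constant in (17) does not depend on $\Lambda$.*

## 5 Application (1): Two-sided bounds for the divergence

**Theorem 1.** *Let $m>1$, $n\ge1$ and $N\ge2$. There are $c,C>0$, independent of $u_0$, such that whenever $R^2\ge CM_2$,*

$$\frac ct\int_{|x|>3\rho R}|x|^2u_0\ \le\ \mathcal D_N(t)\ \le\ \frac Ct\int|x|^2\min\Big\{1,\frac{|x|}R\Big\}^{2N}u_0 .$$

*Proof.* By F1), expectations of convex functions do not decrease along the PME. With (6) this gives

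$$4H\ge\int(|y|^2-4\rho^2)_+\,p\ge\int\Big(\frac{|x|^2}{R^2}-4\rho^2\Big)_+u_0\ge\frac1{2R^2}\int_{|x|>3\rho R}|x|^2u_0 .$$

The lower bound follows from (13).

For the upper bound, set $E_s(\tau):=R^{-2}\int|x|^2\min\{1,|x|/R\}^{s-2}u_0$ for $s\ge2$. We prove $H_N\le CE_{2N+2}$ by induction on $N\ge2$.

Hölder's inequality for the probability measure $|x|^2u_0\,dx$ gives $E_{2r}E_{2s}\le R^{-2}E_{2r+2s-2}$. Thus (15) and the induction hypothesis yield $f^2\le Ce^{-2\tau}E_{2N+4}$. For $N=2$ no hypothesis is needed, since $f=0$. We also have $\Theta\le CE_{2N+4}$.

Put $k=2N+2$, $\Lambda=4k$ and $Z:=\max\{H,|a|_\Lambda^2\}$. Where $Z=H$ we use (18). Where $Z=|a|_\Lambda^2$ we use (19), recalling that $a_j\ne0$ requires $\lambda_j\ge N+1$. In both cases, almost everywhere,

$$Z'\le(-k+Ce^{-\tau})Z+C(\Theta+e^\tau f^2)\le(-k+Ce^{-\tau})Z+CE_{k+2}.$$

Gronwall's lemma gives

$$Z(\tau)\le Ce^{-k\tau}+C\int_{-\infty}^\tau e^{-k(\tau-s)}E_{k+2}(s)\,ds .$$

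The integral is at most $CE_k(\tau)$. Indeed, for $z=|x|/R$,

$$z^k\int_z^\infty\zeta^{-k-1}\min\{\zeta^2,\zeta^{k+2}\}\,d\zeta\le C\min\{z^2,z^k\}.$$

Finally $e^{-k\tau}\le CE_k$, because $\int_{|x|>1/2}|x|^2u_0\ge3/4$. ∎

**Remark 2.** By dominated convergence, $t\,\mathcal D_2(t)\to0$ for every datum of finite variance. So no solution attains the order in (1). The lower bound shows that this convergence can be arbitrarily slow.

## 6 Application (2): Exact asymptotics and harmonic cumulants

### 6.1 The leading term

**Lemma 2.** *Let $N\ge0$ and $Q(z)=O(z^{-k})$ with $k>2$. Suppose $1\le\bar\mu\le k/2$ and $f=O(e^{-(\bar\mu+1)\tau})$. Then there is $\mu\in[1,\bar\mu]$ such that:*

i) *$H=O(e^{-2\mu\tau})$, and each $e^{\mu\tau}a_j$ has a limit $c_j$. This limit is zero unless $\lambda_j=\mu$ and $\deg\phi_j>N$.*

ii) *Either $\mu=\bar\mu$, or some $c_j$ is nonzero.*

iii) *If $\mu>1$ and $z^{2\mu}Q(z)\to Q_\infty$, then*

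$$e^{2\mu\tau}H\to c_*:=\frac12\sum_jc_j^2+\frac{Q_\infty\rho^{2-2\mu}}{2\mu-2}.$$

*Proof.* Call $\mu\in[1,\bar\mu]$ admissible if $H=O(e^{-2\mu\tau})$. By (11), $\mu=1$ is admissible.

For admissible $\mu$ we have $a_j=O(e^{-\mu\tau})$, and (19) gives $a_j'+\lambda_ja_j=O(e^{-(\mu+1)\tau})$. Integrate from infinity if $\lambda_j\le\mu$, and from $\tau_0$ otherwise. The result is

$$a_j=c_je^{-\mu\tau}+O(e^{-\mu^+\tau}),$$

where $c_j=0$ unless $\lambda_j=\mu$. Here $\mu^+$ is the smaller of $\mu+\frac12$ and the least eigenvalue above $\mu$.

Suppose that all $c_j$ vanish. Since $\Theta=O(e^{-k\tau})$, inequality (18) with $\Lambda>4\bar\mu$ shows that $\min\{\mu^+,\bar\mu\}$ is admissible. The spectrum is discrete, so this procedure stops after finitely many steps. This proves i) and ii).

For iii), note that $(s-\delta)_+\le\vartheta_\delta(s)\le s_+$ and

$$R^{2\mu}\int\frac12\Big(\frac{|x|^2}{R^2}-z^2\Big)_+u_0=R^{2\mu-2}\int_{zR}^\infty sQ(s)\,ds\to\frac{Q_\infty z^{2-2\mu}}{2\mu-2}.$$

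By Proposition 3, all limit points of $e^{2\mu\tau}T_\delta$ lie between the values of this limit at $z^2=\rho^2+2\delta$ and at $z=\rho$. By (17), $\int_\tau^\infty J=O(e^{-2\mu\tau})$.

Now integrate (14) over $(\tau,\infty)$. Let $\tau\to\infty$, then $\delta\to0$, then $\Lambda\to\infty$. We obtain

$$e^{2\mu\tau}\int_\tau^\infty H\to\frac{c_*}{2\mu}.$$

By (17), $H+C\int_\tau^\infty f^2$ is nonincreasing, and the added term is $o(e^{-2\mu\tau})$. Its value at $\tau$ lies between its averages over $[\tau,\tau+h]$ and $[\tau-h,\tau]$. Letting $\tau\to\infty$ and then $h\to0$ proves iii). ∎

Assume $Q(z)=O(z^{-k})$ with $k>2$. We claim that for every $N\ge0$ the conclusions of Lemma 2 hold with

$$\mu=\mu_N:=\min\{k/2,\ N+1\}.\tag{20}$$

Suppose this is known for all smaller $N$. Each term in (15) decays with exponent $\min\{k/2,r\}+\min\{k/2,s\}\ge\mu_N+1$. So Lemma 2 applies with $\bar\mu=\mu_N$. A nonzero $c_j$ requires $\mu=\lambda_j\ge N+1$, and hence ii) forces $\mu=\mu_N$. The claim follows by induction.

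### 6.2 Identification of the coefficients

Let $G^{(1-\ell)}$ denote the $\ell$-th primitive of $G'$ that vanishes on the negative axis. A beta integral gives

$$b_\ell:=\int G^{(1-\ell)}(\Pi_0)\,dy=\prod_{i=1}^{\ell}\frac{\rho^2}{n+2\alpha+2i},\qquad b_0=1 .$$

For $\phi\in\mathcal H_r$ and a polynomial $\psi$, F5) and integration by parts give

$$\int\phi\,\psi\,G^{(s+1)}(\Pi_0)=\int G^{(s+1-r)}(\Pi_0)\,\phi(\nabla)\psi .\tag{21}$$

This is zero if $\deg\psi<r$. It equals the number $b_{r-s}\,\phi(\nabla)\psi$ if $\psi$ is homogeneous of degree $r$ and $s\le r$.

**Definition 1.** The *harmonic cumulants* $Y_r\in\mathcal H_r$, $r\ge1$, of $u_0$ are defined by

$$\int\phi\,u_0=\sum_{s=1}^r\frac{b_{r-s}}{s!}\sum_{\substack{r_1+\dots+r_s=r\\ r_i\ge1}}\phi(\nabla)(Y_{r_1}\cdots Y_{r_s})\qquad\text{for all }\phi\in\mathcal H_r.\tag{22}$$

The term $s=1$ equals $\langle\phi,Y_r\rangle$. So (22) determines $Y_r$ recursively whenever the moment of order $r$ is finite. If every $b_\ell$ is replaced by one, (22) is the harmonic part of the classical relation between moments and cumulants.

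**Lemma 3.** *If $Q(z)=O(z^{-k})$ with $k>2$ and $k\ge2r$, then $R^ra_j^{(r-1)}\to\langle\phi_j,Y_r\rangle$ for every $j$.*

*Proof.* We use induction on $r\ge1$. By (20) the limits exist, and they vanish unless $\phi_j\in\mathcal H_r$. So let $\phi=\phi_j\in\mathcal H_r$. Since $k>r$, Proposition 3 and dominated convergence give

$$R^r\int\tilde\phi\,p\to\int\phi\,u_0 .$$

Put $W=W_{r-1}$. By (12) and the induction hypothesis, $R^i[W]_i\to Y_i$ for $1\le i<r$. Also $[W]_0\to0$.

Expand $\int\tilde\phi\,\hat p_{r-1}$ by (9) up to $s=r$. The remainder is $O(R^{-r-1})$ by (11). Split each $W^s$ into products $[W]_{r_1}\cdots[W]_{r_s}$. By (21), products of total degree less than $r$ contribute nothing. Products of total degree greater than $r$ contribute $o(R^{-r})$, as do those of degree $r$ with a factor $[W]_0$. After multiplication by $R^r$, the remaining contributions converge to the terms $s\ge2$ of (22). Subtracting the two limits leaves the term $s=1$. ∎

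Since $\langle Y_{N+1},Y_{N+1}\rangle=b_NY_{N+1}(\nabla)Y_{N+1}$, we arrive at the main result.

**Theorem 2.** *Let $m>1$, $n\ge1$, $N\ge2$ and $2<k\le2N+2$.*

i) *$\mathcal D_N(t)=O(t^{-1-(k-2)\beta})$ if and only if $Q(z)=O(z^{-k})$.*

ii) *If $z^kQ(z)\to Q_\infty\in[0,\infty)$, then*

$$\lim_{t\to\infty}\Big(\frac t\beta\Big)^{1+(k-2)\beta}\mathcal D_N(t)=\frac{Q_\infty\rho^{2-k}}{m(k-2)}+\begin{cases}0,&k<2N+2,\\[1mm]\dfrac{b_N}{2m}\,Y_{N+1}(\nabla)Y_{N+1},&k=2N+2.\end{cases}$$

*Proof.* By (13), the quantity under the limit is $R^kH_N/m$. In i), sufficiency is (20), and necessity is the lower bound in Theorem 1. Part ii) follows from Lemma 2 iii) with $\mu=k/2$, together with Lemma 3 when $k=2N+2$. ∎

For $n\ge2$ the rate $t^{-1-2N\beta}$ is attained by compactly supported data. Take $u_0=B+\varepsilon h\phi$ with $\varepsilon>0$ small, where $0\ne\phi\in\mathcal H_{N+1}$ and $h\in C_c^\infty(\Omega)$ is radial, nonnegative and nonzero. Then $Y_1=\dots=Y_N=0$ and $Y_{N+1}\ne0$.

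Now let $N=2$, and let $\kappa$ be the trace-free part of the tensor $\int x\otimes x\otimes x\;u_0$. Since $Y_1=0$, equation (22) gives $Y_3=\sum\kappa_{ijl}\,y_iy_jy_l/(6b_2)$. This yields the sharp form of (1).

**Corollary 2.** *If $u_0$ has a finite sixth moment, then*

$$\lim_{t\to\infty}\Big(\frac t\beta\Big)^{1+4\beta}\mathcal D[u\|\hat u]=\frac{(n+2\alpha+2)(n+2\alpha+4)}{12\,m\,\rho^4}\sum_{i,j,l}\kappa_{ijl}^2 .$$

**Remark 3.** Let $N\ge2$ and $Q(z)=O(z^{-2N-2})$. Then (6) gives

$$\|u-\hat u_N\|_1=O(t^{-(N+1)\beta}).$$

This order is exact if $Y_{N+1}\ne0$, by Lemma 3 and the boundedness of $\tilde\phi$ for $\phi\in\mathcal H_{N+1}$. The $L^1$ bound in (6) uses $d$ only where $\Pi>0$. Hence the order $t^{-1-2N\beta}$ is then exact for the smaller divergence of Remark 1 too.

For $N=2$ and $n\ge2$, the optimal $L^1$ rate is thus $t^{-3\beta}$. In particular, the $L^1$ rate $t^{-1/2}$ stated in the last remark of [1, Sect. 9] cannot hold in general when $n(m-1)>4$. The constant of the Csiszár–Kullback inequality in the original variables grows with $R$.

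## 7 Application (3): Possible rates for the q-Gaussian family

For $N=2$ we have $f=0$, so Lemma 2 applies beyond the first eigenvalue. With the notation (7), put

$$\Sigma:=\{\lambda(\ell,i)\mid \ell+2i\ge3\}.$$

**Theorem 3.** i) *Let $Q(z)=O(z^{-k})$ for some $k>2$. Then either $\mathcal D_2(t)=O(t^{-1-(k-2)\beta})$, or there is $\lambda\in\Sigma$ with $\lambda<k/2$ such that*

$$t^{1+(2\lambda-2)\beta}\,\mathcal D_2(t)\ \text{ has a positive finite limit.}\tag{23}$$

ii) *For every $\lambda\in\Sigma$ there is a continuous, compactly supported datum for which (23) holds.*

*Proof.* For i), apply Lemma 2 with $\bar\mu=k/2$. If $\mu<k/2$, then $\mu\in\Sigma$, and part iii) of the lemma applies with $Q_\infty=0$.

For ii) we use Ważewski's retraction argument. Choose $j_0$ with $\lambda_{j_0}=\lambda$ and $\deg\phi_{j_0}\ge3$. Let $I:=\{j\mid\deg\phi_j\ge3,\ \lambda_j<\lambda\}$. For $j\in I\cup\{j_0\}$, choose $h_j\in C_c^\infty(\Omega)$ such that $\int h_j\phi_i=\delta_{ij}$ whenever $\lambda_i\le\lambda$ or $\deg\phi_i\le2$. Solve (2) for $\tau\ge0$ with

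$$p(0)=B+\varepsilon\Big(h_{j_0}+\sum_{j\in I}s_jh_j\Big),\qquad s\in\mathbf R^I,\quad|s|\le1 .$$

Fix $\Lambda=8\lambda$ and a corresponding $\delta$, and take $\varepsilon$ small. By comparison, $p$ stays between the stationary solutions $G'(\Pi_0\pm C\varepsilon)$. Hence $T_\delta=0$ and $\|p-B\|_\infty$ is small for all $\tau\ge0$.

Proposition 2 with $N=0$ and F4) give $H_0\le C\varepsilon^2e^{-2\tau}$. So $|W|+\sqrt H\le C\varepsilon e^{-\tau}$ for $N=2$. Propositions 1 and 2 then give, on the whole half-line $\tau\ge0$,

$$H'\le-4\lambda\big(H-\tfrac12|a|^2_\Lambda\big),\qquad|a_j'+\lambda_ja_j|\le C\varepsilon e^{-\tau}\sqrt H .$$

Let $A:=(e^{\lambda\tau}a_j/\varepsilon)_{j\in I}$, so that $A(0)=s$. Let $Z:=\max\{H,\sum_{\lambda\le\lambda_j\le\Lambda}a_j^2\}$. As long as $|A|\le1$, we have

$$Z'\le(-2\lambda+Ce^{-\tau})Z+C\varepsilon^2e^{-2\lambda\tau},$$

and therefore

$$H\le C\varepsilon^2(1+\tau)e^{-2\lambda\tau},\qquad|a_j'+\lambda_ja_j|\le C\varepsilon^2e^{-(\lambda+1/2)\tau}.\tag{24}$$

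At the first time when $|A|=1$, it follows that

$$(|A|^2)'\ge2\min_{j\in I}(\lambda-\lambda_j)-C\varepsilon>0 .$$

By the $L^1$ contraction, $A$ is continuous in $(s,\tau)$. If every trajectory reached $|A|=1$, the first hitting point would thus depend continuously on $s$. It would define a retraction of the closed unit ball onto its boundary, which is impossible. So for some $s$ the bounds (24) hold for all $\tau$. If $I$ is empty, they hold without this step.

For this solution, $e^{\lambda\tau}a_{j_0}\to\varepsilon+O(\varepsilon^2)\ne0$. Hence $e^{2\lambda\tau}H$ is eventually bounded below by a positive constant, and it is $O(\tau)$. These orders are unchanged when we shift $t$ so that $p(0)$ becomes the initial datum of the PME. Part i) with $k>2\lambda$ now gives (23). ∎

**Remark 4.** For $n=1$ we have $\min\Sigma=3m$. Thus, for $N=2$, the equivalence in Theorem 2 i) extends to $2<k\le6m$. The optimal one-dimensional rate is $t^{-1-(6m-2)/(m+1)}$.

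## 8 Conclusions

Two competing quantities determine the divergence from a solution of the PME to $\mathcal M_N$. One is the initial mass that the front has not yet reached. The other is the first harmonic cumulant that the family cannot represent. For the $q$-Gaussian family, this replaces the bound $1/t$ by the optimal rates $t^{-1-4\beta}$ for $n\ge2$ and $t^{-1-(6m-2)\beta}$ for $n=1$.

Some questions remain open. For $n=1$ and $N\ge3$ the cumulant $Y_{N+1}$ vanishes, and we have not found the best exponent for rapidly decaying data. The constant $C$ in Theorem 1 comes from a compactness argument and is not explicit. Our tail condition is necessary for the stated decay of the divergence, but we do not claim that it is necessary for the $L^1$ rate.

## Appendix A: Known facts

**F1)** [20, Ch. 9] For $0\le u_0\in L^1$, the PME has a unique strong solution in $C([0,\infty);L^1)$. The flow conserves mass, preserves order and contracts $L^1$ distances. For $\psi\in C_c^2$,

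$$\int\psi\,u(t)=\int\psi\,u_0+\int_0^t\!\!\int u^m\Delta\psi .$$

By F2), $\int_0^t\int u^m<\infty$. When $M_2<\infty$, a cutoff therefore extends the identity to all $\psi\in C^2$ with bounded Hessian. By mollification, $\int(|x|^2-z^2)_+u(t)$ is nondecreasing in $t$.

**F2)** For $1\le s\le\infty$ and all $\tau$, $\|p(\tau)\|_s\le\|B\|_s$ [21, Ch. 2]. Bounded solutions satisfy interior Hölder estimates [22]. By scaling, $\|p(\tau)\|_{C^\gamma(\mathbf R^n)}\le C$ for all $\tau\in\mathbf R$, where $\gamma>0$ and $C$ depend only on $n$ and $m$.

**F3)** [20, Ch. 9], [23, Sect. 11.2] The function $\int u^m$ is locally absolutely continuous on $t>0$, and almost everywhere

$$\frac{d}{dt}\int\frac{u^m}{m-1}=-\Big(\frac{2m}{2m-1}\Big)^2\int|\nabla u^{m-1/2}|^2 .$$

**F4)** [24,25] If $\nabla^2\Pi\le-\theta<0$, and $p$ and $G'(\Pi)$ are probability densities of finite variance, then $2\theta H\le J$.

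**F5)** (Hobson's formula [26]) For $\phi\in\mathcal H_r$ and smooth $g$,

$$\phi(\nabla)\,g(\Pi_0)=(-1)^r\phi\;g^{(r)}(\Pi_0).$$

Since $\nabla\Pi_0\ne0$ on $\partial\Omega$, the formula extends by approximation to distributions $g$ that are singular only at zero.

## Appendix B: Proof of Proposition 1

*Step 1: the boundary layer.* We show that, for small $\delta$,

$$\|P-\Pi_+\|_\infty\le\delta\quad\Longrightarrow\quad\int_{|\Pi|\le\delta}d\le\frac{CJ}{\ln(1/\delta)}.\tag{25}$$

Define

$$K:=\int_{\hat p}^pms^{m-1}\Big(\frac{ms^{m-1}}{m-1}-\Pi\Big)ds=\frac{m^2(p^{2m-1}-\hat p^{2m-1})}{(m-1)(2m-1)}-\Pi(p^m-\hat p^m).$$

Comparison with the integral formula for $d$ gives $0\le K\le C\sigma d$. Since $p$ is bounded and $\nabla p^{m-1/2}\in L^2$, the chain rule applies. Together with (4) it gives

$$\nabla K=w\nabla p^m-(p^m-\hat p^m)\nabla\Pi=w\sqrt p\,\xi+d\,\nabla\Pi .$$

Let $\zeta$ equal one for $|\Pi|\le\delta$ and zero for $|\Pi|\ge\sqrt\delta$. In between, let it be affine in $\ln|\Pi|$. On the support of $\zeta$ we have $\sigma\le3\sqrt\delta$. Where $\nabla\zeta\ne0$ we have $\sigma\le3|\Pi|$, and so $\sigma|\nabla\zeta|\le C/\ln(1/\delta)$.

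Multiply the formula for $\nabla K$ by $\zeta y$ and integrate. By (3) and (5),

$$\frac{\rho^2}2\int\zeta d\le\int K\,\nabla\cdot(\zeta y)+\int\zeta w\sqrt p\;y\cdot\xi\le\frac{CH}{\ln(1/\delta)}+C\delta^{1/4}\sqrt{HJ}.$$

Since $H\le J$, this proves (25).

*Step 2: passage to a limit.* Fix a small $\delta$ and suppose that no $\eta$ works. Then there are $p_i$ and $W_i$ that violate (14) and satisfy $H_i+|W_i|+\|p_i-B\|_\infty\to0$. We have $J_i>0$, since otherwise every term of (14) would vanish.

Uniformly on compact subsets of $\Omega$,

$$d_i=\tfrac12\nu w_i^2(1+o(1)),\qquad p_i-\hat p_i=\nu w_i(1+o(1)).$$

Since $H_i\le J_i$, the functions $g_i:=w_i/\sqrt{J_i}$ and their gradients are bounded in $L^2_{\rm loc}(\Omega)$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(\Omega)$ to some $g$. Lower semicontinuity and (25), used with $2\delta$, give

$$\int g^2\nu\le2,\qquad\int B|\nabla g|^2\le1,\qquad\int_{0<\Pi_0\le\delta}g^2\nu\le\frac C{\ln(1/\delta)}.$$

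On $\{\Pi_0\le-\delta/2\}$ we have $d_i=(1+o(1))|\Pi_0|p_i$ uniformly. Split $H_i$ over the regions $\Pi_0>\delta$, $|\Pi_0|\le\delta$ and $\Pi_0<-\delta$, and use (25) in the middle region. We obtain

$$\limsup_{i\to\infty}\Big|\frac{H_i-T_{\delta,i}}{J_i}-\frac12\int g^2\nu\Big|\le\frac C{\ln(1/\delta)},\tag{26}$$

with $C$ independent of $\delta$.

*Step 3: the moments.* We claim that $a_{j,i}/\sqrt{J_i}\to\langle g,\phi_j\rangle$. Let $\delta'>0$ be small. On $\{\Pi_0\ge\delta'\}$ the corresponding integrals converge by Step 2. By (5) and (3), for large $i$,

$$\int_{|\Pi_0|<\delta'}|p_i-\hat p_i|\le C\sqrt{H_i}\Big(\int_{|\Pi_i|<2\delta'}(1+|\Pi_i|^{\alpha-1})\Big)^{1/2}\le C\big(\delta'+(\delta')^{\alpha}\big)^{1/2}\sqrt{J_i}.$$

The region $\{\Pi_0\le-\delta'\}$ contributes at most $C_{\delta'}H_i=o(\sqrt{J_i})$. Letting $\delta'\to0$ proves the claim.

*Step 4: the high modes.* We have

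$$\int B\nabla g\cdot\nabla\phi_j=\lambda_j\langle g,\phi_j\rangle .$$

To justify this integration by parts, cut off in the layer $\delta'<\Pi_0<2\delta'$. Since $B=(m-1)\Pi_0\nu$, the error is at most $C\int_{0<\Pi_0<2\delta'}|g|\nu$, which tends to zero.

The fields $\nabla\phi_j/\sqrt{\lambda_j}$ with $\lambda_j>0$ are orthonormal in $L^2(B)$. Bessel's inequality gives $\sum_j\lambda_j\langle g,\phi_j\rangle^2\le1$. Hence

$$0\le\int g^2\nu-\sum_{\lambda_j\le\Lambda}\langle g,\phi_j\rangle^2\le\frac1\Lambda .$$

Combining this with (26) and Step 3, we get

$$\limsup_{i\to\infty}\frac{\big|H_i-\frac12|a_{\cdot,i}|^2_\Lambda-T_{\delta,i}\big|}{J_i}\le\frac1{2\Lambda}+\frac C{\ln(1/\delta)}.$$

For small $\delta$ the right side is less than $1/\Lambda$, a contradiction. ∎

## Appendix C: Proof of Proposition 3

We use an iteration of De Giorgi type. Choose $\varepsilon\in(0,1]$ such that $\psi$ is harmonic for $|y|\le\rho+2\varepsilon$. Fix $t$, write $R_s:=(s/\beta)^\beta$, and put

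$$\omega(z):=\sup_{0\le s\le t}\int_{|x|>zR}u(x,s)\,dx .$$

By F1) and (8), $\int(|x|^2/R^2-\rho^2)_+u(s)\le2H_0(\tau)\le R^{-2}$ for $s\le t$. Hence $\omega(\rho+\varepsilon/2)\le C_\varepsilon R^{-2}$.

Let $z\ge\rho$, $0<l\le1$ and $|x|>(z+l)R$. Average $u(s)$ over the ball about $x$ of radius $lR_s\,\omega(z)^{1/(n+\gamma)}$. This ball lies in $\{|x|>zR\}$, so the Hölder bound in F2) gives

$$u(x,s)\le CR_s^{-n}\,l^{-n}\,\omega(z)^{\gamma/(n+\gamma)}.$$

The bound is trivial if $\omega(z)=0$. Set $\gamma':=(m-1)\gamma/(n+\gamma)$. Since $\int_0^tR_s^{-n(m-1)}ds=R^2/2$, we obtain

$$\int_0^t\!\!\int_{|x|>(z+l)R}u^m\le CR^2\,l^{-n(m-1)}\,\omega(z)^{1+\gamma'}.\tag{27}$$

Apply F1) to a radial function that rises from zero at $|x|=(z+l)R$ to one at $|x|=(z+2l)R$. By (27),

$$\omega(z+2l)\le Q(\rho R)+Cl^{-1/\beta}\,\omega(z)^{1+\gamma'}.$$

We claim that $\omega(\rho+\varepsilon)\le2Q(\rho R)$ for $R\ge C_\varepsilon$. Suppose not. Then all the numbers $\omega_i:=\omega(\rho+\varepsilon-2^{-i-1}\varepsilon)$ exceed $2Q(\rho R)$, and so

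$$\omega_{i+1}\le C_\varepsilon2^{i/\beta}\omega_i^{1+\gamma'}.$$

For large $R$ we have $C_\varepsilon\omega_0^{\gamma'}\le2^{-1/(\beta\gamma')}$. Induction then gives $\omega_i\le2^{-i/(\beta\gamma')}\omega_0\to0$. This contradicts $\omega_i\ge\omega(\rho+\varepsilon)>0$, and the claim follows.

Finally, apply F1) to $\psi(x/R)$. Its Laplacian is bounded by $C_\psi R^{-2}$ and vanishes for $|x|\le(\rho+2\varepsilon)R$. Inequality (27) with $z=\rho+\varepsilon$ and $l=\varepsilon$ completes the proof. ∎
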